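# Semi-retractions: exact Ramsey transfer, a converse, and the limits of the dual Ramsey theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartošová and Scow proved that semi-retractions do not increase Ramsey degrees. We replace their inequality by an exact formula, under weaker hypotheses. We then show that, for homogeneous ω-categorical structures with a Ramsey target, pre-adjunctions amount to semi-retractions onto finite powers, up to the injectivity of one map. Next we determine which monotone free amalgamation classes are semi-retracts of a power of the atomless Boolean algebra. For $K_n$-free graphs this happens exactly when $n\le 4$. This refutes the hypothesis of Dasilva Barbosa and Mašulović that the dual Ramsey theorem is the strongest finite Ramsey statement. Finally, we prove that there is no strongest statement in their sense.

## 1. Introduction

*Type* means quantifier-free type, and $\bar a\sim\bar b$ means that two finite tuples have the same type. *Ramsey* refers to colourings of embeddings. A map $g$ between structures is *type-respecting* if $\bar a\sim\bar a'$ implies $g(\bar a)\sim g(\bar a')$. A structure $\mathcal A$ is a *semi-retract* of $\mathcal B$ if there are type-respecting injections $g:\mathcal A\to\mathcal B$ and $f:\mathcal B\to\mathcal A$ such that $fg$ is an embedding.

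A *pre-adjunction* from a category $\mathbf D$ to a category $\mathbf C$ consists of object maps $F:\mathbf D\rightleftarrows\mathbf C:G$ and maps $\Phi:\hom(F(A),C)\to\hom(A,G(C))$ with the following property. For all $v:A\to B$ and $\psi:F(B)\to C$ there is $w:F(A)\to F(B)$ with $\Phi(\psi w)=\Phi(\psi)v$. We write $\mathbf D\le_T\mathbf C$ if one exists. In classes of structures, the morphisms are the embeddings.

### Previous results

Scow [15] proved that semi-retractions transfer the Ramsey property between locally finite ordered structures. The main theorem of Bartošová and Scow [2, Theorem 5.1] says that, for a locally finite semi-retract $\mathcal A$ of $\mathcal B$, the embedding Ramsey degrees satisfy
$$d_e(A,\operatorname{age}\mathcal A)\le d_e(\langle g(A)\rangle,\operatorname{age}\mathcal B).\tag{1}$$
Mašulović [11] proved that pre-adjunctions transfer the Ramsey property. Hadek [6] gave a transfer principle linking both notions with the range-rigid functions of Mottet and Pinsker [12].

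Semi-retractions between locally finite structures give pre-adjunctions [2, Theorem 6.4]. A partial converse is known when $F$ and $G$ preserve cardinality [2, Theorem 6.5]. Question 6.6 of [2] asks when a converse holds, and it is listed as open in [14].

The random graph and the random hypergraphs are semi-retracts of the countable atomless Boolean algebra $\mathbb B$ [2, Section 4]. Pinsker, Rydval, Schöbi and Spiess [14] proved that the random ordered graph is a semi-retract of the canonically ordered algebra $\mathbb B_<$. Hubička [7] represented triangle-free graphs by parameter words.

The age of $\mathbb B_<$ is equivalent to $\mathbf{DRam}^{\rm op}$, the opposite of the category of finite chains and rigid surjections. Its Ramsey property is the dual Ramsey theorem [5, 10]. Dasilva Barbosa and Mašulović [4] compare Ramsey statements by $\le_T$, and they put forward the hypothesis that this one is the strongest.

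### New results

A *coding* of $\mathcal A$ in $\mathcal B$ is any pair of maps $g:\mathcal A\to\mathcal B$, $f:\mathcal B\to\mathcal A$ such that
$$\bar b\sim g(\bar a)\ \Longrightarrow\ f(\bar b)\sim\bar a.\tag{$*$}$$
This forces $g$ to be injective. Every semi-retraction is a coding, but in a coding $f$ need not be injective and neither map need respect types.

A *partial embedding* of $\mathcal B$ is a type-preserving map from a finite set $Y\subseteq\mathcal B$ into $\mathcal B$. Its image is a *copy* of $Y$. For a $\sim$-invariant set $Q$ of $n$-tuples, put $Q_Y=Q\cap Y^n$. Let $d_{\mathcal B}(Q)$ be the least $d$ such that, for every finite colouring of $Q$, every finite $Y$ has a copy $Y'$ with at most $d$ colours on $Q_{Y'}$.

Write $[\bar b]$ for the $\sim$-class of $\bar b$. Then $d_{\mathcal B}([\bar b])\le d_e(\langle\bar b\rangle,\operatorname{age}\mathcal B)$. By compactness, equality holds when $\mathcal B$ is locally finite.

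A colouring $\chi$ of $Q$ is *recurrent* if for every finite $Y$ there is a finite $Z$ such that every copy $Z'$ of $Z$ admits a partial embedding $u:Y\to Z'$ with $\chi\circ u=\chi$ on $Q_Y$.

**Theorem A (exact transfer).** Let $(g,f)$ be a coding of $\mathcal A$ in $\mathcal B$, where both structures are arbitrary. Let $\bar a$ be a tuple of $\mathcal A$, let $Q$ be the closure of $g([\bar a])$ under $\sim$, and suppose $d=d_{\mathcal B}(Q)<\infty$. Then $Q$ has a recurrent colouring with exactly $d$ values, and every such colouring $\chi$ satisfies
$$d_{\mathcal A}([\bar a])=\max_{X}\ \min_{j,h}\ \bigl|\chi\bigl(hgj([\bar a]_X)\bigr)\bigr|.\tag{2}$$
Here $X\subseteq\mathcal A$ is finite, and $j:X\to\mathcal A$ and $h:gj(X)\to\mathcal B$ are partial embeddings.

For a semi-retraction we have $Q=[g(\bar a)]$. The right side of (2) is at most $d$, so (2) implies (1). Example 4.3 shows how large the gain can be.

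Call a structure *standard* if it is countably infinite, homogeneous and ω-categorical. The *power* $\mathcal B^{[k]}$ is the relational structure on $\mathcal B^k$ that has an $n$-ary relation for each type of $kn$-tuples of $\mathcal B$. Powers of standard structures are standard, and powers of standard Ramsey structures are Ramsey.

**Theorem B (converse).** Let $\mathcal A$ and $\mathcal B$ be standard, with $\mathcal B$ Ramsey. The following are equivalent.

- (a) $\operatorname{age}\mathcal A\le_T\operatorname{age}\mathcal B$.
- (b) $\mathcal A$ is Ramsey and has a coding in a power of $\mathcal B$.
- (c) For some $k$ there are type-respecting maps $g:\mathcal A\to\mathcal B^{[k]}$ and $f:\mathcal B^{[k]}\to\mathcal A$ such that $fg$ is an embedding.

If algebraic closure in $\mathcal A$ is trivial, they are also equivalent to:

- (d) $\mathcal A$ is a semi-retract of a power of $\mathcal B$.

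This answers Question 6.6 of [2] for these structures. Neither the passage to a power nor the Ramsey hypothesis can be dropped (Example 3.4).

For the next theorem, fix $r\ge2$ and a finite signature of $r$-ary relations, which hold only of tuples with distinct entries. An *edge* is the set of entries of a related tuple, with its induced structure. A *weak substructure* is obtained by deleting vertices and edges; deleting an edge removes all related tuples that enumerate it.

A *monotone free class* $\mathcal K$ is a class of finite structures that contains the one-point structure and is closed under isomorphisms, weak substructures and free amalgams. Let $\mathcal K_<$ be the class of its members with arbitrary linear orders. Let $\mathcal M_<$ be the Fraïssé limit of $\mathcal K_<$. Its unordered reduct $\mathcal M$ is the limit of $\mathcal K$.

An *obstruction* is a finite structure outside $\mathcal K$ all of whose proper weak substructures lie in $\mathcal K$. It is *pinned* if it has edges $e,e'$, possibly equal, such that $e\cup e'$ is the whole vertex set and every edge other than $e'$ has at most one vertex outside $e$.

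**Theorem C (classification).** For a monotone free class $\mathcal K$, the following are equivalent.

- (i) Every obstruction is pinned.
- (ii) $\mathcal M$ is a semi-retract of a power of $\mathbb B$.
- (iii) $\mathcal M_<$ is a semi-retract of a power of $\mathbb B_<$.
- (iv) $\mathcal K\le_T\operatorname{age}\mathbb B$.
- (v) $\mathcal K_<\le_T\mathbf{DRam}^{\rm op}$.
- (vi) $\mathcal M$ has a coding in a power of $\mathbb B_<$.

An obstruction that is a single edge, such as one enforcing symmetry, is pinned. Checking cliques against the definition therefore gives the following.

**Corollary.** For $n\ge3$, the $K_n$-free graphs satisfy (i)–(vi) if and only if $n\le4$. For $n>r\ge3$, the $K_n^{(r)}$-free $r$-uniform hypergraphs satisfy them if and only if $n=r+1$.

Every class $\mathcal K_<$ is Ramsey by the Nešetřil–Rödl theorem [13]. So the ordered $K_5$-free graphs refute the hypothesis of [4]. No other statement can take the place of the dual Ramsey theorem.

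**Theorem D (no strongest statement).** Let $\mathbf C$ be a Ramsey category with finite hom-sets and countably many objects up to isomorphism. Then there is a directed Ramsey category $\mathbf D$ with $\mathbf D\not\le_T\mathbf C$. Its objects are finite ordered graphs $B_0,B_1,\dots$, and its morphisms are certain embeddings $B_i\to B_j$ with $i\le j$.

## 2. Proof of Theorem A

The use of minimal colourings comes from the dynamical treatment of Ramsey degrees [10, 16].

**Existence of $\chi$.** By the definition of $d$, there are a finite colouring $c$ of $Q$ and a finite set $Y_0$ such that every copy of $Y_0$ carries at least $d$ colours. Work in the compact space of colourings of $Q$ with the palette of $c$.

Write $c_1\preceq c_2$ if for every finite $Y$ there is a partial embedding $u$ of $Y$ with $c_1=c_2\circ u$ on $Q_Y$. This is a preorder, and each set $\{c_1:c_1\preceq c_2\}$ is closed. By compactness and Zorn's lemma there is a minimal $\chi\preceq c$. It takes at least $d$ values on $Q_{Y_0}$.

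Suppose recurrence fails for some $Y$. For each finite $Z$, choose a partial embedding $h_Z$ such that no $\chi$-preserving partial embedding maps $Y$ into $h_Z(Z)$. Extend each $\chi\circ h_Z$ arbitrarily to $Q$, and let $c'$ be a cluster point of this net.

Then $c'\preceq\chi$, so $\chi\preceq c'$ by minimality. Choose $u$ with $\chi=c'\circ u$ on $Q_Y$, and then $Z\supseteq u(Y)$ with $c'=\chi\circ h_Z$ on $Q_{u(Y)}$. The map $h_Zu$ contradicts the choice of $h_Z$. So $\chi$ is recurrent.

Apply recurrence to a set that carries all values of $\chi$. Every copy of the resulting $Z$ carries all these values, so there are at most $d$ of them.

**Lower bound.** Now let $\chi$ be any recurrent colouring with exactly $d$ values, and let $m$ be the right side of (2). Colour $[\bar a]$ by $\chi\circ g$. If $X$ attains the maximum, then taking $h$ to be the identity shows that every copy of $X$ carries at least $m$ colours.

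**Upper bound.** Let $c$ be a finite colouring of $[\bar a]$, and let $X$ be finite. Choose $j,h$ such that $\chi$ takes at most $m$ values on $hgj([\bar a]_X)$. Choose a finite $Y\supseteq hgj(X)$ that carries all $d$ values of $\chi$, and take $Z$ from recurrence.

By $(*)$, the colouring $c\circ f$ is defined on $Q$. Some copy $Z'$ of $Z$ carries at most $d$ values of the product colouring $(\chi,c\circ f)$. Let $u:Y\to Z'$ preserve $\chi$. Then $\chi$ already takes $d$ values on $Q_{Z'}$, so on $Q_{Z'}$ the colouring $c\circ f$ is a function of $\chi$.

By $(*)$, the map $fuhgj$ is a partial embedding of $X$. For $\bar x\in[\bar a]_X$, the colour $c(fuhgj(\bar x))$ is determined by $\chi(uhgj(\bar x))=\chi(hgj(\bar x))$. So this copy of $X$ carries at most $m$ colours. ∎

## 3. Proof of Theorem B

A standard structure is locally finite and has finitely many types of each length.

**Lemma 3.1 (limits).** Let $X_1\subseteq X_2\subseteq\cdots$ have countable union $X$, and let $\gamma_n:X_n\to\mathcal B$ be maps into a standard structure. After passing to a subsequence, there is $\gamma:X\to\mathcal B$ such that each tuple $\bar x$ satisfies $\gamma(\bar x)\sim\gamma_n(\bar x)$ for all large $n$.

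*Proof.* Diagonalise so that the type of each $\gamma_n(\bar x)$ stabilises. By homogeneity, the limiting types can be realised one point at a time. ∎

The next lemma is the canonisation lemma of Bodirsky, Pinsker and Tsankov [3].

**Lemma 3.2.** Let $g:\mathcal A\to\mathcal B$ be a map between standard structures, with $\mathcal A$ Ramsey. There is a type-respecting $g':\mathcal A\to\mathcal B$ such that for every $\bar a$ there is $\bar a'\sim\bar a$ with $g'(\bar a)\sim g(\bar a')$.

*Proof.* Exhaust $\mathcal A$ by finite sets $X_n$, and colour each tuple by the type of its image. Apply the Ramsey property once for each type of length at most $n$. This gives a partial embedding $j_n$ of $X_n$ such that $gj_n$ respects these types. Apply Lemma 3.1 to the maps $gj_n$. ∎

Replacing either map of a coding in this way preserves $(*)$. It also preserves injectivity.

**Lemma 3.3.** Let $\mathcal A$ be standard, and let $\mathcal B^*$ be a standard Ramsey expansion of $\mathcal B$ by relations. If $\operatorname{age}\mathcal A\le_T\operatorname{age}\mathcal B$, then $\mathcal A$ has a coding in a power of $\mathcal B^*$.

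*Proof.* Let $(F,G,\Phi)$ be the pre-adjunction. We may assume that the values of $F$ and $G$ are substructures of $\mathcal B$ and $\mathcal A$. Let $p_1,\dots,p_s$ represent the 1-types of $\mathcal A$. Put $P_i=\langle p_i\rangle$, let $\bar c_i$ enumerate $F(P_i)$, and let $k=s+\max_i|\bar c_i|$.

Let $D_i$ consist of the tuples $y\in\mathcal B^k$ such that:

- $y$ begins with $u(\bar c_i)$ for some embedding $u:F(P_i)\to\mathcal B$;
- the last $s$ entries of $y$ take exactly $i$ distinct values.

Put $\rho(y)=u$. The sets $D_i$ are disjoint and invariant under $\operatorname{Aut}\mathcal B^*$. Every embedding $u$ arises, and $\rho(\beta y)=\beta\rho(y)$ for $\beta\in\operatorname{Aut}\mathcal B^*$.

*Claim.* For each finite substructure $X\subseteq\mathcal A$ there are maps $g_X:X\to\mathcal B^k$ and $f_X:\mathcal B^k\to\mathcal A$ such that $f_X\beta g_X$ is an embedding for every $\beta\in\operatorname{Aut}\mathcal B^*$.

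For $x\in X$, choose $i(x)$ with $x\sim p_{i(x)}$, and let $v_x:P_{i(x)}\to X$ be the embedding that sends $p_{i(x)}$ to $x$. Let $W$ be the finite set of families $(w_x)_{x\in X}$ of $\mathcal B$-embeddings $w_x:F(P_{i(x)})\to F(X)$.

Exhaust $\mathcal B^*$ by finite substructures $Y_n\supseteq F(X)$. In $\operatorname{age}\mathcal B^*$, choose $C_n\to(Y_n)^{F(X)}_{|W|}$. Colour each $\mathcal B^*$-embedding $\psi:F(X)\to C_n$ by a family in $W$ that satisfies
$$\Phi(\psi w_x)=\Phi(\psi)v_x\qquad\text{for all }x\in X.$$
Let $h_n:Y_n\to C_n$ be monochromatic. Passing to a subsequence, we may assume that its colour $(w_x)$ does not depend on $n$.

Choose $g_X(x)\in D_{i(x)}$ with $\rho(g_X(x))=w_x$. Define $\varphi_n:Y_n^k\to\mathcal A$ by $\varphi_n(y)=\Phi(h_n\rho(y))(p_i)$ for $y\in D_i$, and arbitrarily elsewhere. For fixed $\beta$ and all large $n$,
$$\varphi_n(\beta g_X(x))=\Phi(h_n\beta w_x)(p_{i(x)})=\Phi\bigl(h_n\beta|_{F(X)}\bigr)(x).$$
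So $\varphi_n\beta g_X$ is an embedding. A limit $f_X$ of the maps $\varphi_n$, given by Lemma 3.1, proves the claim.

Now exhaust $\mathcal A$ by finite substructures $X_n$. Along a common subsequence, take limits $g$ of the maps $g_{X_n}$ and $f$ of the maps $f_{X_n}$. Suppose $\bar b\sim g(\bar a)$ in $(\mathcal B^*)^{[k]}$. For large $n$, homogeneity gives $\beta_n$ with $\bar b=\beta_ng_{X_n}(\bar a)$. Hence $f(\bar b)\sim f_{X_n}(\bar b)\sim\bar a$. ∎

*Proof of Theorem B.* (a)⇒(b). Pre-adjunctions transfer the Ramsey property [11, Theorem 3.2], and Lemma 3.3 gives the coding.

(b)⇒(c). Apply Lemma 3.2 to both maps.

(c)⇒(a). We argue as in [2, Theorem 6.4]. Let $F(A)$ be generated by the entries of the tuples in $g(A)$. Put $G(C)=\langle f(C^k)\rangle$ and $\Phi(\psi)=f\psi g|_A$, which is an embedding by $(*)$. Given $v:A\to B$, there is an embedding $w:F(A)\to F(B)$ with $wg=gv$ on $A$, because $g$ respects types. Then $\Phi(\psi w)=\Phi(\psi)v$. This implication does not use the Ramsey property.

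(d)⇒(c) is trivial. For (b)⇒(d), it suffices to make $f$ injective before applying Lemma 3.2.

Let $Y\subseteq\mathcal B^k$ be finite, and put $\varphi=f|_Y$. Suppose $\varphi(y)=\varphi(y')$ with $y\ne y'$. Since algebraic closure is trivial, we can replace the value at $y$ by a point outside $\varphi(Y)$ that has the same type over $\varphi(Y)\setminus\{\varphi(y)\}$. If $\bar b\sim g(\bar a)$ is a tuple from $Y$, then $\varphi$ was injective on its entries, so the type of $\varphi(\bar b)$ is unchanged.

Repeating this step gives an injection on $Y$ that satisfies $(*)$. Lemma 3.1 then gives one on all of $\mathcal B^k$. ∎

**Example 3.4.** *Powers are needed.* Let $\mathcal B=(\mathbb Q,<)$, and let $\mathcal A$ be its expansion by a dense and codense predicate $P$, which is Ramsey. Put $g(a)=(a,a)$ for $a\in P$, and $g(a)=(a,a+1)$ otherwise. Let $f$ embed the lexicographically ordered set $\mathbb Q^2$, with the diagonal as predicate, into $\mathcal A$. This is a coding, so (a) holds. But $\mathcal A$ has two 1-types and $\mathcal B$ has one, so $\mathcal A$ is not a semi-retract of $\mathcal B$.

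*The Ramsey hypothesis is needed.* There is a pre-adjunction from finite chains to finite sets: $F$ forgets the order, $G$ chooses one, and $\Phi(\psi)$ is the increasing map with the same image as $\psi$. However, let $g$ be any map from $\mathbb Q$ to a power of a pure set. Ramsey's theorem gives an infinite increasing sequence whose image is indiscernible. In a pure set, an indiscernible sequence of tuples is an indiscernible set. So $g(a,a')\sim g(a',a)$ for some $a<a'$, and $(*)$ cannot hold.

## 4. Proof of Theorem C

Any two vertices $u,v$ of an obstruction $T$ lie in a common edge. Otherwise $T$ would be the free amalgam of $T-u$ and $T-v$. This has the following consequence.

**(O)** No map from an obstruction to $\mathcal M$ is an embedding on every edge.

Indeed, such a map would be injective, and it would exhibit the obstruction as a weak substructure of a member of $\mathcal K$.

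The implications (ii)⇒(iv) and (iii)⇒(v) follow from (c)⇒(a) above. Lemma 3.3 with $\mathcal B^*=\mathbb B_<$ gives (iv)⇒(vi) and (v)⇒(vi), since a coding of $\mathcal M_<$ is also a coding of $\mathcal M$. It remains to prove (i)⇒(ii), (i)⇒(iii) and (vi)⇒(i).

### 4.1 Words and columns

The structure $\mathbb B_<$ is the Fraïssé limit of the finite Boolean algebras ordered antilexicographically with respect to an order on their atoms [10].

List the atoms of a finite subalgebra $C$ in decreasing order. An element of $C^k$ then becomes a word over $\Sigma=\{0,1\}^k$, with one position for each atom. Any finite family of words of a common positive length arises in this way.

A tuple of words has a *column* at each position. Its distinct columns correspond to the atoms of the subalgebra it generates. Therefore:

- its type in $\mathbb B^{[k]}$ corresponds to its set of columns;
- its type in $\mathbb B_<^{[k]}$ corresponds to this set, ordered by first occurrence.

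A *column system* assigns to each nonempty $A\in\mathcal K_<$ a nonempty linearly ordered set $S(A)\subseteq\Sigma^A$, invariantly under isomorphisms. For $A\subseteq B$, restriction must map $S(B)$ onto $S(A)$. Writing $s^B$ for the least extension of $s\in S(A)$, we also require
$$s<s'\iff s^B<(s')^B.\tag{3}$$
It follows that
$$(s^{A'})^B=s^B\qquad\text{whenever }A\subseteq A'\subseteq B.\tag{4}$$

**Lemma 4.1.** If $g:\mathcal M_<\to\mathbb B_<^{[k]}$ respects types, then the ordered column sets of the families $(g(a))_{a\in A}$ form a column system. Every column system arises in this way.

*Proof.* The first statement follows from the description of types. For the second, map each point $x$ of a finite set $X\subseteq\mathcal M_<$ to the word $(s(x))_{s\in S(X)}$. By (3), the ordered column set on each nonempty $A\subseteq X$ is $S(A)$. Apply Lemma 3.1. ∎

### 4.2 Pinned obstructions: (i) implies (ii) and (iii)

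We use letters that record types over parameters, in the spirit of [7]. Choose $k$ so that the types of $(r+1)$-tuples of $\mathcal M$ can be identified with distinct letters of $\Sigma$. For finite nonempty $A\subseteq\mathcal M$, put
$$S(A)=\{s_{\bar p}:\bar p\in\mathcal M^r\},\qquad\text{where } s_{\bar p}(v)=\operatorname{tp}_{\mathcal M}(\bar p,v)\text{ for }v\in A.$$
By homogeneity, this set depends only on the unordered structure $A$. The restriction maps are clearly surjective.

**Ordering the columns.** Let $s=s_{\bar p}\in S(A)$. Call $v\in A$ a *root* if it is an entry of $\bar p$. Call $v$ *active* if it is a root, or if some edge inside $\bar p\cup\{v\}$ contains both $v$ and an entry of $\bar p$ outside $A$. These notions, and $\operatorname{tp}(\bar p)$, depend only on $s$.

Obtain $\hat s$ from $s$ by writing a new letter $0$ at the inactive vertices. The *key* of $s$ is
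$$(\text{number of roots},\ \operatorname{tp}(\bar p),\ \hat s).$$
The key determines $s$, because the letter of an inactive vertex is determined by $\operatorname{tp}(\bar p)$ and its edges to the roots in $A$.

Fix linear orders on the types and on the letters, with $0$ least. Compare the functions $\hat s$ at the last vertex where they differ. Order $S(A)$ lexicographically by keys.

To check (3), let $A\subseteq B$ and $s\in S(A)$. By free amalgamation and homogeneity, we can choose $\bar p$ representing $s$ such that $B\cup\bar p$ is the free amalgam of $B$ and $A\cup\bar p$ over $A$. The resulting extension $s^*\in S(B)$ has the same roots and active vertices as $s$. Its key is therefore the key of $s$, with $\hat s$ padded by zeros. Hence $s\mapsto s^*$ is increasing.

Any extension $s'$ of $s$ has either more roots than $s$ or the same roots. In the second case, $\widehat{s'}$ extends $\hat s$. In both cases $s^*\le s'$. So $s^B=s^*$, and (3) holds.

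Let $g$ be given by Lemma 4.1. It respects types both as a map $\mathcal M_<\to\mathbb B_<^{[k]}$ and as a map $\mathcal M\to\mathbb B^{[k]}$.

**Recovering the relations.** In this step all types are unordered. For $r$-tuples, we claim that
$$g(\bar a)\sim g(\bar a')\ \Longrightarrow\ \bar a\sim\bar a'.\tag{5}$$
The column $(\operatorname{tp}(\bar a,a_i))_i$ occurs in $g(\bar a)$, so it occurs in $g(\bar a')$. Thus some $\bar p$ satisfies $(\bar p,a_i')\sim(\bar a,a_i)$ for all $i$. This forces $\bar a'=\bar p\sim\bar a$.

Define a structure $\mathcal N$ on $\mathbb B^k$ by letting $R(\bar b)$ hold when $\bar b\sim g(\bar a)$ for some $\bar a\in R^{\mathcal M}$. By (5), $g$ embeds $\mathcal M$ into $\mathcal N$. Also, each enumerated edge $\bar b$ of $\mathcal N$ is equivalent to some $g(\bar a)$, and then $\bar b\mapsto\bar a$ embeds this edge into $\mathcal M$.

*Claim.* Every finite substructure of $\mathcal N$ belongs to $\mathcal K$.

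Otherwise some obstruction $T$ is a weak substructure of $\mathcal N$. Let $e,e'$ witness that $T$ is pinned, and write the vertices of $T$ as words over a common subalgebra. Enumerate $e$ as $\bar b\sim g(\bar a)$. There is a position $t$ with $b_i(t)=\operatorname{tp}(\bar a,a_i)$ for all $i$.

For each edge $c$ of $T$, the column at $t$ gives an embedding $\iota_c:c\to\mathcal M$ and a tuple $\bar p_c$ such that
$$v(t)=\operatorname{tp}(\bar p_c,\iota_c(v))\qquad\text{for all }v\in c.$$
Intersecting edges give tuples $\bar p_c$ of the same type. Since $T$ is connected and $\bar p_e\sim\bar a$, homogeneity lets us assume that $\bar p_c=\bar a$ for all $c$. Then $\iota_c(b_i)=a_i$ whenever $b_i\in c$.

So $\iota=\iota_e\cup\iota_{e'}$ is a map $T\to\mathcal M$, and $v(t)=\operatorname{tp}(\bar a,\iota(v))$ for all $v$. This map is an embedding on $e'$. Any other edge $c$ lies inside $e\cup\{v\}$ for some $v\in c$. Since $(\bar a,\iota(v))\sim(\bar a,\iota_c(v))$, the map $\iota$ is an embedding on $c$ too. This contradicts (O) and proves the claim.

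**Recovering the order.** Let $\star$ be the type of a constant $(r+1)$-tuple. Compare two words by the position of their first $\star$, taken to be $\infty$ if there is none. Break ties lexicographically. This comparison depends only on the type of the pair in $\mathbb B_<^{[k]}$, and it defines a linear order on $\mathcal N$.

Let $a<a'$. The unique column in $S(\{a,a'\})$ with $\star$ at $a$ has key $(1,\tau,(\star,0))$, where $\tau$ is the type of a constant $r$-tuple. The unique column with $\star$ at $a'$ has the larger key $(1,\tau,(0,\star))$. So $g$ preserves the order.

By the claim, there is an embedding $f:(\mathcal N,<)\to\mathcal M_<$. It respects types in both the ordered and the unordered sense, and $fg$ is an embedding. Thus $(g,f)$ witnesses (ii) and (iii). ∎

This construction does not use the Nešetřil–Rödl theorem. For example, it derives the Ramsey property of ordered $K_4$-free graphs directly from the dual Ramsey theorem.

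### 4.3 Unpinned obstructions: (vi) implies (i)

Let $(g,f)$ be a coding of $\mathcal M$ in $\mathbb B_<^{[k]}$. Since $\mathcal M_<$ is Ramsey [13], Lemma 3.2 lets us assume that $g$ respects the types of $\mathcal M_<$. Let $S$ be its column system.

Suppose $T$ is an obstruction that is not pinned, and order $T$ arbitrarily. We will assign words to its vertices so that every edge $e$ has ordered column set $S(e)$.

For edges $e,e'$, let $T_{e,e'}$ be the weak substructure on $e\cup e'$ that keeps exactly $e'$ and the edges with at most one vertex outside $e$. Since $T$ is not pinned, this is a proper weak substructure, so it lies in $\mathcal K_<$. For each $v\in e\cup e'$, it contains the induced substructure $T[e\cup\{v\}]$.

The positions of our words will be the elements of
$$I=\{(e,s):e\text{ is an edge of }T,\ s\in S(e)\}.$$
The letter of the vertex $v$ at position $(e,s)$ is
$$x_{e,s}(v)=s^{T[e\cup\{v\}]}(v).$$
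Let $D=T_{e,e'}$. By (4), $x_{e,s}$ agrees with $s^D$ on $e\cup e'$. So $s'=x_{e,s}|_{e'}$ belongs to $S(e')$, and
$$(s')^D\le s^D.\tag{6}$$

It remains to order the positions. Put two kinds of arcs on $I$:

- a *weak arc* $(e',s')\to(e,s)$ whenever $s'=x_{e,s}|_{e'}$;
- a *strict arc* $(e,s)\to(e,s')$ whenever $s<s'$.

**Lemma 4.2.** No closed directed walk contains a strict arc.

*Proof.* Let $(e_l,s_l)$, for $l\in\mathbb Z$, be such a walk, with period $n$. For each $l$ there is a weak substructure $D_l\in\mathcal K_<$ of $T$, on $e_l\cup e_{l+1}$ and containing both of these edges, such that
$$s_l^{D_l}\le s_{l+1}^{D_l}.\tag{7}$$
For a weak arc this is (6). For a strict arc take $D_l=e_l$; then the inequality is strict. Choose the $D_l$ periodically. We now unroll the walk inside a member of $\mathcal K_<$.

Ignore the orders for the moment. Form $W_0\in\mathcal K$ by freely amalgamating $D_0,\dots,D_{2n-1}$ in succession, gluing $D_l$ to $D_{l-1}$ along $e_l$. Write $\tilde D_l=\tilde e_l\cup\tilde e_{l+1}$ for the resulting copies, and $\pi:W_0\to T$ for the natural projection.

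Let $Z=\bigcap_l e_l$. Each point of $Z$ has exactly one preimage, and it lies in every $\tilde e_l$. Let $\tilde Z$ be the set of these preimages. For any other vertex, the indices $l$ for which it lies in $\tilde e_l$ form an interval with fewer than $n$ elements.

Hence no $\tilde D_l$ meets both $\tilde e_0\setminus\tilde Z$ and $\tilde e_{2n}\setminus\tilde Z$. It follows that $\tilde e_0\cap\tilde e_{2n}=\tilde Z$, and that the only edges inside $\tilde e_0\cup\tilde e_{2n}$ are $\tilde e_0$ and $\tilde e_{2n}$. So the substructure on $\tilde e_0\cup\tilde e_{2n}$ has an automorphism $\sigma$ that exchanges these two edges and satisfies $\pi\sigma=\pi$.

Freely amalgamate two copies of $W_0$ along $\sigma$. The result $W\in\mathcal K$ contains a cyclic sequence of induced copies $\tilde D_l=\tilde e_l\cup\tilde e_{l+1}$, indexed by $l\in\mathbb Z/4n\mathbb Z$. The projection $\pi$ extends to $W$. Order $W$ so that $\pi$ is weakly increasing. Then each $\pi:\tilde D_l\to D_l$ is an isomorphism of ordered structures.

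Transport $s_l$ to $\tilde s_l\in S(\tilde e_l)$. By (3), (4) and (7), we have $\tilde s_l^{\,W}\le\tilde s_{l+1}^{\,W}$ all round the cycle, with at least one strict inequality. This is impossible in the linear order $S(W)$. ∎

Order $I$ linearly so that the strongly connected components are intervals and all arcs between different components point forwards. Put $u_v=(x_{e,s}(v))_{(e,s)\in I}$ for $v\in T$.

Fix an edge $e'$. Every column of $(u_v)_{v\in e'}$ lies in $S(e')$. Each $s'\in S(e')$ occurs at the position $(e',s')$, and every position where it occurs receives an arc from $(e',s')$. So its first occurrence lies in the component of $(e',s')$.

If $s'<s''$, then by Lemma 4.2 the component of $(e',s')$ strictly precedes that of $(e',s'')$. So the ordered column set of $(u_v)_{v\in e'}$ is exactly $S(e')$.

Thus $(u_v)_{v\in e'}$ has the same type as the $g$-image of a copy of $e'$. By $(*)$, the map $v\mapsto f(u_v)$ is an embedding on every edge of $T$. This contradicts (O) and completes the proof of Theorem C. ∎

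**Example 4.3.** For the class of all $r$-uniform hypergraphs, one can take $k=1$. Let $S(A)$ consist of the indicator functions of the edges and of the sets with fewer than $r$ vertices. Compare them at the last vertex where they differ. Least extensions are obtained by padding with zeros, so this is a column system.

Declare $r$ distinct elements of $\mathbb B$ to be an edge if their meet is nonzero. Put one word before another if it has a $1$ at their first difference. The map $g$ of Lemma 4.1 is an embedding into this ordered hypergraph, which in turn embeds into $\mathcal M_<$. So the random ordered $r$-uniform hypergraph is a semi-retract of $\mathbb B_<$ itself. The case $r=2$ is in [14].

Now forget the orders, and let $A$ have $m$ vertices. The bound (1) is $|S(A)|!$. In Theorem A we may take $\chi(\bar b)$ to be the type of $\bar b$ in $\mathbb B_<$. This colouring has $|S(A)|!$ values. It is recurrent because all antilexicographic orderings of a finite Boolean algebra are isomorphic.

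The value of $\chi\circ g$ on a copy of $A$ depends only on the order of its vertices. So (2) gives the bound $m!$, which is the true degree. For a triangle, (1) gives $5040$ and (2) gives $6$.

## 5. Proof of Theorem D

We use the sparse Ramsey theorem of Hubička and Nešetřil [9], in the form given in [8, Theorem 6.11].

A relational structure is *irreducible* if any two distinct vertices lie in a related tuple. A *homomorphism-embedding* is a homomorphism that is an embedding on each irreducible substructure. For irreducible $B$, the *tree amalgams* of $B$ are built from copies of $B$ by repeated free amalgamation, each time over a substructure that lies in one constituent copy on each side.

**Sparse Ramsey theorem.** Let $A,B,C_0$ be finite relational structures, with $A$ and $B$ irreducible and $C_0\to(B)^A_2$. For every $M$ there is a finite $C\to(B)^A_2$ such that:

1. $C$ has a homomorphism-embedding to $C_0$;
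2. every substructure of $C$ with at most $M$ vertices has a homomorphism-embedding to a tree amalgam of $B$;
3. every irreducible substructure of $C$ lies in a copy of $B$.

**Step 1: a bound forced by a pre-adjunction.** For objects $P,E$ of $\mathbf C$ with $\hom(P,E)\ne\emptyset$, let $\phi_{P,E}(q)$ be the least value of $|\hom(P,C)|$ over all $C\to(E)^P_q$. There are countably many such functions. Choose a nondecreasing $\phi$ that eventually dominates each of them.

In $\mathbf D$, the graph $B_0$ will be a vertex, $B_1$ will be an edge, and both maps $B_0\to B_1$ will be morphisms. Suppose $\mathbf D\le_T\mathbf C$. Put $P=F(B_0)$ and $E=F(B_1)$, and take $C$ attaining $\phi_{P,E}(q)$.

The image of $\hom(P,C)$ under $\Phi$ is a set $V$ of at most $\phi_{P,E}(q)$ vertices of $G(C)$. Any $q$-colouring of $V$ pulls back to $\hom(P,C)$. A monochromatic $\psi:E\to C$ then gives a monochromatic edge $\Phi(\psi)$ inside $V$.

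It therefore suffices to construct a Ramsey category $\mathbf D$ with the following property.

**(P)** For infinitely many $q$, every subgraph of any $B_m$ with at most $\phi(q)$ vertices is $q$-colourable.

**Step 2: the construction.** Write $H_{ij}=\hom(B_i,B_j)$. We take $H_{ii}=\{\mathrm{id}\}$, and $H_{ij}$ will be nonempty exactly when $i\le j$. Fix a sequence $i(n)\le n$ that takes every value infinitely often. Suppose the category has been built up to $B_n$, where $n\ge1$.

Let $\Gamma_n$ be the free group on the pairs $p=(h,h')$ with $h,h'\in H_{jn}$ and $j<n$. Form a graph $U_n$ from the copies $\{\gamma\}\times B_n$, for $\gamma\in\Gamma_n$, by identifying
$$(\gamma p,h(x))\quad\text{with}\quad(\gamma,h'(x))\qquad(x\in B_j).$$
This glues copies of $B_n$ along the Cayley tree of $\Gamma_n$. Colouring each copy injectively, moving outwards from a root, shows that $U_n$ is $|B_n|$-colourable.

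Identify $B_n$ with $\{1\}\times B_n$. The group $\Gamma_n$ acts on $U_n$ by left multiplication, and $p\circ h=h'$. So for each $j\le n$, the members of $H_{jn}$, viewed as tuples, lie in a single orbit.

Expand the ordered graph $B_n$ to a structure $B^+$ by naming the nonempty traces on $B_n$ of the $\Gamma_n$-orbits of tuples of length at most $|B_n|$. All members of $H_{i(n),n}$ pull $B^+$ back to the same expansion $A^+$ of $B_{i(n)}$. Both $A^+$ and $B^+$ are linearly ordered, so they are irreducible. By [1, 13], there is a linearly ordered $C_0\to(B^+)^{A^+}_2$.

Put $N_n=\phi(|B_n|)$, and obtain $C$ from the sparse Ramsey theorem with $M=N_n+N_n^2|B_n|$. By property 3, its edge relation is a graph. By property 1, its relation $<$ extends to a linear order. Let $B_{n+1}$ be the resulting ordered graph, and set
$$H_{j,n+1}=\{\psi h:\psi\in\operatorname{Emb}(B^+,C),\ h\in H_{jn}\}\qquad(j\le n).$$

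This defines a directed category in which $B_{n+1}\to(B_n)^{B_{i(n)}}_2$. Given $i\le j$, choose $n\ge j$ with $i(n)=i$. Then $B_{n+1}\to(B_j)^{B_i}_2$. Iterating gives the Ramsey property for any number of colours. In particular $|B_n|\to\infty$.

**Step 3: small subgraphs.** We claim that every subgraph $W\subseteq U_{n+1}$ with at most $N_n$ vertices has a homomorphism to $U_n$.

Call a map into $U_n$ *good* if it preserves graph edges and sends each named relation into the corresponding orbit. Every tree amalgam of $B^+$ has a map to $U_n$ that is given on each constituent copy by an element of $\Gamma_n$. This follows by induction: the maps on the two sides send the common part into the same orbit, so one of them can be translated to agree with the other. By property 2, every subset of $C$ of size at most $M$ therefore has a good map.

For each vertex and each edge of $W$, mark a node of the Cayley tree of $\Gamma_{n+1}$ whose copy of $B_{n+1}$ contains it. At most $N_n^2$ nodes are marked, so the finite subtree that they span has all degrees at most $N_n^2$.

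At each node of this subtree, take the vertices of $W$ in its copy, together with the sets along which that copy is glued to its neighbours in the subtree. These form a subset of $C$ with at most $M$ elements. Choose a good map on it.

Seen from either side, a gluing set is the image of a member of $H_{j,n+1}$, for the same $j\le n$. So both good maps send it into the orbit that contains $H_{jn}$. Moving outwards from a root, we can translate the good maps by elements of $\Gamma_n$ until they agree on all gluing sets.

A vertex that lies in two copies lies in every gluing set on the path between them. So the maps combine to a homomorphism $W\to U_n$, which proves the claim.

The sequence $N_n$ is nondecreasing. For $m>n$, repeated use of the claim maps every subgraph of $B_m$ with at most $N_n$ vertices homomorphically to $U_n$. Such a subgraph is therefore $|B_n|$-colourable. For $m\le n$ this is trivial. Hence (P) holds with $q=|B_n|$ for every $n\ge1$. ∎
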